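\documentclass[12pt,aps,prd,preprint,tightenlines,eqsecnum,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Solar and Atmospheric Four-Neutrino Oscillations:\\
Exclusion of the $2+2$ Spectra for Arbitrary Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyse the four-neutrino spectra in which the solar and atmospheric
splittings belong to two separate doublets, keeping all six mixing angles and
all CP phases. We derive inequalities for reactor, solar and accelerator
neutrinos in which the active--sterile admixture does not appear. The first
allows the $\chi^2$ to be bounded analytically over the whole mixing matrix.
With the published Daya Bay and JUNO results it gives $\chi^2_{\rm PG}\geq156$,
more than $12\sigma$, for every admixture and for each of four current reactor
flux calculations. The strongest previous rejection known to us is
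$\chi^2_{\rm PG}=30.7$, or $5.5\sigma$, and it rests on a sum rule whose
stability under the small mixing angles has been questioned. Our exclusion
extends to any number of sterile neutrinos, provided that the spectrum consists
of well separated singlets and doublets. We also obtain a lower bound on
$\nu_\mu\to\nu_e$ appearance which holds in matter and needs neither the
reactor flux nor any short-baseline limit. The probabilities that fit the T2K
data fall short of it by a factor of about two.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Reactor experiments now observe $\bar\nu_e$ disappearance at both known
mass-squared differences. Daya Bay has measured the amplitude of the
oscillation at the atmospheric splitting to 3\%~\cite{dyb}, and JUNO that of
the oscillation at the solar splitting to about 1\%~\cite{juno}. At the
atmospheric splitting T2K observes $\nu_e$ appearance together with almost
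complete $\nu_\mu$ disappearance~\cite{t2k}.

A third splitting of order 1~eV$^2$, as suggested by LSND~\cite{lsnd}, calls
for a sterile neutrino. In the $2+2$ spectra this splitting separates a solar
doublet from an atmospheric doublet. These spectra have no three-neutrino
limit. The sterile state has to be shared between the two doublets, which leads
to a sum rule for the sterile fractions in solar and atmospheric
oscillations~\cite{peres}.

Gonzalez-Garcia, Maltoni and Pe\~na-Garay~\cite{ggmp} fitted the sterile
content $\eta_s$ of the solar doublet to solar and atmospheric data. They found
acceptable solutions near $\eta_s=0.2$ and above $\eta_s=0.9$. Later data
brought the two samples into conflict~\cite{mstv}. The strongest result we know
of is $\chi^2_{\rm PG}=30.7$ for one degree of freedom (d.o.f.), or
$5.5\sigma$~\cite{maltoni}, where PG denotes the parameter goodness of
fit~\cite{pg}. The solar and atmospheric fits of Refs.~\cite{ggmp,mstv} neglect
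the CP phases and the two angles that mix $\nu_e$ into the atmospheric doublet.
P\"as, Song and Weiler~\cite{psw} found that small angles and matter effects
can relax the sum rule considerably. They argued that an exclusion requires an
analysis with these angles included, and we know of no fit that has included
them all.

A different test was proposed by Bilenky, Giunti and Grimus~\cite{bgg}. They
used short-baseline limits to bound long-baseline $\bar\nu_e$ disappearance and
$\nu_e$ appearance from above, and they pointed out that a violation would
exclude the $2+2$ spectra. Reference~\cite{psw} also notes that $\bar\nu_e$
disappearance at the atmospheric splitting is of fourth order in the small
angles. Our treatment of reactor neutrinos builds on these two observations.

In this paper we exclude the $2+2$ spectra without using the sum rule and
without assuming that any angle is small. We put the reactor test in a form
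that involves only measured quantities, extend it to any number of sterile
neutrinos, and bound its $\chi^2$ over the full parameter space. We then add
two tests that do not depend on the reactor flux. One is an upper bound on the
solar survival probability. The other is a \emph{lower} bound on $\nu_e$
appearance in terms of $\nu_\mu$ disappearance. All our numbers follow by
direct arithmetic from published results; we have not refitted event spectra.

The paper is organized as follows. Section~\ref{formalism} contains the
derivation of the inequalities. We apply them to reactor and solar data in
Sec.~\ref{solar} and to accelerator data in Sec.~\ref{atmos}. In
Sec.~\ref{combined} we combine the oscillation amplitudes with the absolute
reactor rate. We find that every active--sterile admixture is rejected, with a
$\chi^2_{\rm PG}$ at least five times the previous one.

\section{Four-Neutrino Oscillations}
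\label{formalism}

We label the solar doublet by $1,2$ and the atmospheric doublet by $3,4$.
Either may be the heavier one. We write $\Delta_{kj}=\Delta m^2_{kj}L/4E$, and
we call $\Delta m^2_{\rm gap}$ the smallest splitting between states of
different doublets. The mixing matrix $U$ is an arbitrary $4\times4$ unitary
matrix. With $\Pi_\odot$ and $\Pi_{\rm atm}=1-\Pi_\odot$ the projectors on the
doublets, we define
\begin{equation}
 d_\alpha=|U_{\alpha3}|^2+|U_{\alpha4}|^2,\qquad
 \epsilon=\langle\nu_e|\Pi_{\rm atm}|\nu_\mu\rangle
 =-\langle\nu_e|\Pi_\odot|\nu_\mu\rangle .
\end{equation}
The active--sterile admixture is $\eta_s=1-d_s$. The short-baseline
disappearance and $\nu_\mu\to\nu_e$ amplitudes are $4d_\alpha(1-d_\alpha)$ and
$4|\epsilon|^2$. Reference~\cite{ggmp} sets $d_e=\epsilon=0$, whereas we leave
all these quantities free.

The Hamiltonian is $H_0+V$, where $H_0$ has eigenvalues $m_k^2/2E$ and
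$V=\sqrt2G_F\,{\rm diag}(N_e,N_n/2,0,0)$ in the basis $(e,s,\mu,\tau)$. For
antineutrinos $V\to-V$ and $U\to U^*$. In the Sun and in the Earth the
eigenvalues of $V$ span an interval of length $v=\sqrt2G_FN_e$. The eigenvalues
of its restriction to a doublet lie in the same interval, whatever the
admixture. This is the only property of $V$ that we use.

As in earlier work~\cite{bgg,dgkk,ggmp}, we use the large gap in two ways.
First, we drop the interference between the doublets. Its phase is at least
$\Delta m^2_{\rm gap}L/2E$, which for $\Delta m^2_{\rm gap}\geq1$~eV$^2$
exceeds 100 even at our shortest baseline ($L\simeq360$~m, $E\leq8$~MeV), so
the energy resolution averages it out. We return to smaller gaps in
Sec.~\ref{combined}. Second, we keep only the part of $V$ that acts within each
doublet. The evolution operator is then $S_d=S_\odot\oplus S_{\rm atm}$, with
two unitary $2\times2$ blocks, and the $\nu_\alpha\to\nu_\beta$ probability is
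\begin{equation}
 P_{\alpha\beta}=|A_{\alpha\beta}|^2+|B_{\alpha\beta}|^2,\quad
 A_{\alpha\beta}=\langle\nu_\beta|S_{\rm atm}\Pi_{\rm atm}|\nu_\alpha\rangle,\quad
 B_{\alpha\beta}=\langle\nu_\beta|S_\odot\Pi_\odot|\nu_\alpha\rangle .
 \label{prob}
\end{equation}

The second step does not require small angles. This can be shown by the
integration by parts familiar from the adiabatic theorem~\cite{kato}. At
constant density, shift $V$ by a multiple of the identity so that
$\|V\|\leq v/2$. Its block-diagonal part $V_d$ and the remainder $V_o$ obey the
same bound. The equation $[H_0,X]=V_o$ has an anti-Hermitian off-diagonal
solution, whose block is
$\int_0^\infty e^{-\tau H_+}V_o\,e^{\tau H_-}d\tau$, where $H_+$ and $H_-$ are
the heavy and light blocks of $H_0$. Hence $\|X\|\leq Ev/\Delta m^2_{\rm gap}$.
The exact evolution operator $S$ satisfies
\begin{equation}
 \frac{d}{dL}\left[S^\dagger(1-X)S_d\right]=-iS^\dagger(VX-XV_d)S_d ,
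\end{equation}
and integration gives, for every $U$,
\begin{equation}
 \|S-S_d\|\leq(2+vL)\,\frac{Ev}{\Delta m^2_{\rm gap}} .
\end{equation}
For $\Delta m^2_{\rm gap}\geq0.2$~eV$^2$ this is below $10^{-5}$ for reactors
and below $10^{-3}$ at the T2K peak. In the Sun we need only the instantaneous
eigenstates. Their corrections are of order $Ev/\Delta m^2_{\rm gap}$, which is
below $10^{-4}$ for $E<1$~MeV.

\subsection{Reactor Neutrinos}

In vacuum Eq.~(\ref{prob}) gives
\begin{equation}
 P_{ee}=C\left(1-a_\odot\sin^2\Delta_{21}-a_{\rm atm}\sin^2\Delta_{43}\right),
 \label{pee}
\end{equation}
where
\begin{equation}
 C=d_e^2+(1-d_e)^2,\qquad
 a_\odot=\frac{4|U_{e1}U_{e2}|^2}{C},\qquad
 a_{\rm atm}=\frac{4|U_{e3}U_{e4}|^2}{C}.
\end{equation}
A comparison of near and far detectors measures $a_\odot$ and $a_{\rm atm}$,
and an absolute rate measures $C$. The inequality $4xy\leq(x+y)^2$ gives
\begin{equation}
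 a_{\rm atm}\leq\frac{d_e^2}{d_e^2+(1-d_e)^2}\leq1-a_\odot .
 \label{window}
\end{equation}
The left half is the bound $P_{ee}\geq(1-d_e)^2$ of Ref.~\cite{bgg}, valid for
$\Delta_{21}\ll1$, written for a near--far ratio.

We now eliminate the mixing matrix, and we do so for a larger class of spectra.
Let there be any number of mass eigenstates, grouped into singlets and doublets
whose mutual interference is averaged. Each doublet has either the solar or the
atmospheric splitting. If $w_c$ is the $\nu_e$ content of group $c$, then
$\sum_cw_c=1$. The group contributes $w_c^2$ to $P_{ee}$, minus an oscillating
term of amplitude at most $w_c^2$. Thus Eq.~(\ref{pee}) still holds, with
$C=\sum_cw_c^2$ and $a_\odot+a_{\rm atm}\leq1$. We claim that
\begin{equation}
 \frac1C\geq G(m),\qquad G(m)\equiv1+2\sqrt{m(1-m)},\qquad
 m\equiv\min(a_\odot,a_{\rm atm}).
 \label{main}
\end{equation}

Since $G\leq2$, we may assume $C>1/2$. Let $w$ be the largest $w_c$ and set
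$t=1-w^2/C$. From $C\leq w\sum_cw_c=w$ we get $t\leq1-C<1/2$. The group with
content $w$ lacks at least one of the two splittings. The amplitude at that
splitting comes entirely from the other groups, so $Cm\leq C-w^2$, that is,
$m\leq t$. The other groups have total content $1-w$, so $C-w^2\leq(1-w)^2$.
Therefore
\begin{equation}
 1\geq w+\sqrt{C-w^2}=\sqrt C\left(\sqrt{1-t}+\sqrt t\,\right).
\end{equation}
Squaring gives $1/C\geq G(t)$. As $G$ increases on $[0,1/2]$,
Eq.~(\ref{main}) follows.

The bound cannot be improved. In the four-neutrino case take
\begin{equation}
 \nu_{3,4}=\frac{\nu_\mu\pm\nu_x}{\sqrt2},\qquad
 \nu_x=\sqrt{d_e}\,\nu_e+\sqrt{1-d_e}\,
 (\sin\vartheta\,\nu_s+\cos\vartheta\,\nu_\tau).
 \label{example}
\end{equation}
Then $a_{\rm atm}=d_e^2/C$, and the choice of $\nu_1,\nu_2$ in the orthogonal
plane gives any $a_\odot\leq1-a_{\rm atm}$. For $a_\odot\geq a_{\rm atm}$,
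Eq.~(\ref{main}) is an equality for every $\vartheta$.

\subsection{Solar Neutrinos}

We consider $E<1$~MeV. At the centre of the Sun $v\simeq7.9\times10^{-12}$~eV,
and $\Delta m^2_{21}=7.39\times10^{-5}$~eV$^2$~\cite{juno}, so that everywhere
\begin{equation}
 \frac{2Ev}{\Delta m^2_{21}}\leq\kappa\equiv0.22\,\frac{E}{\rm MeV}.
\end{equation}
There is no level crossing for any mixing matrix. The oscillation lengths are
below 50~km, far shorter than the density scale height. The evolution is
therefore adiabatic and the phases average out. Neglecting regeneration in the
Earth, which is below the percent level at these energies,
$P^{\rm Sun}_{ee}=\sum_k|U^m_{ek}|^2|U_{ek}|^2$, where $U^m$ is the mixing
matrix at the production point.

We represent the states of one doublet by unit vectors on the Bloch sphere. Let
$\mathbf e$ represent the projection of $\nu_e$. Let $\mathbf n$ and
$\mathbf n_m$ represent the heavier eigenstate in vacuum and at production. The
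doublet contributes
$\frac12w_c^2[1+(\mathbf e\cdot\mathbf n)(\mathbf e\cdot\mathbf n_m)]$ to
$P^{\rm Sun}_{ee}$. The vector $\mathbf n_m$ is parallel to
$\mathbf n+\mathbf q$, where the matter term obeys $|\mathbf q|\leq\kappa$.
Hence $\mathbf n_m=\mathbf n\cos\phi+\mathbf n_\perp\sin\phi$ with
$0\leq\sin\phi\leq\kappa$, and
\begin{equation}
 (\mathbf e\cdot\mathbf n)(\mathbf e\cdot\mathbf n_m)
 \leq(\mathbf e\cdot\mathbf n)^2
 +\kappa\,|\mathbf e\cdot\mathbf n|\,|\mathbf e\cdot\mathbf n_\perp|
 \leq(\mathbf e\cdot\mathbf n)^2+\frac\kappa2 .
\end{equation}
The sum over both doublets is thus at most $\sum_k|U_{ek}|^4+C\kappa/4$. In
terms of the reactor amplitudes, for every admixture,
\begin{equation}
 P^{\rm Sun}_{ee}\leq
 C\left(1-\frac{a_\odot+a_{\rm atm}}{2}+\frac\kappa4\right).
 \label{sunbound}
\end{equation}

\subsection{Atmospheric and Accelerator Neutrinos}

Within a doublet, $\nu_\mu$ has only one state into which it can oscillate. If
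the doublet contains $\nu_e$, then $\nu_\mu$ disappearance must be accompanied
by $\nu_e$ appearance. To make this quantitative, note that the vectors
$\Pi_{\rm atm}|\nu_e\rangle$, $\Pi_{\rm atm}|\nu_\mu\rangle$ and
$S_{\rm atm}\Pi_{\rm atm}|\nu_\mu\rangle$ lie in a two-dimensional space. Their
Gram determinant vanishes, which gives
\begin{equation}
 d_\mu\left(|A_{\mu e}|^2+|\epsilon|^2\right)
 =d_e\left(d_\mu^2-|A_{\mu\mu}|^2\right)
 +2\,{\rm Re}\left(\epsilon A_{\mu\mu}A_{\mu e}^*\right).
 \label{gram}
\end{equation}
The last term is at least $-|A_{\mu\mu}|(|A_{\mu e}|^2+|\epsilon|^2)$. We move
this to the left and divide by $d_\mu+|A_{\mu\mu}|$. The result, which is
trivial if $d_\mu=0$, is
\begin{equation}
 |A_{\mu e}|^2+|\epsilon|^2\geq d_e\left(d_\mu-|A_{\mu\mu}|\right).
 \label{app0}
\end{equation}
This holds for any unitary $S_{\rm atm}$, and hence for any density profile.

The parameters $\epsilon$ and $d_\mu$ can be removed when the solar doublet
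evolves only a little. The traceless part of its Hamiltonian has norm at most
$\Delta m^2_{21}/4E+v/2$. Choose $\delta<\pi/2$ such that
\begin{equation}
 \delta\geq\Delta_{21}+\frac12\int_0^Lv\,dx ,
\end{equation}
and write $s=\sin\delta$. Up to a phase,
$S_\odot=\cos\delta'-i\sin\delta'\,\hat{\mathbf u}\cdot\boldsymbol\sigma$, with
a unit vector $\hat{\mathbf u}$ and $0\leq\delta'\leq\delta$. With
$y^2=(1-d_e)(1-d_\mu)$, it follows that
\begin{equation}
 |B_{\mu\mu}|\geq(1-d_\mu)\cos\delta,\qquad
 |\epsilon|\cos\delta\leq|B_{\mu e}|+sy .
 \label{bbounds}
\end{equation}
By the Cauchy--Schwarz inequality,
$(|B_{\mu e}|+sy)^2\leq(1+s)(|B_{\mu e}|^2+sy^2)$. The second relation in
Eq.~(\ref{bbounds}) therefore gives $|B_{\mu e}|^2\geq(1-s)|\epsilon|^2-sy^2$.
Using Eq.~(\ref{app0}) and then the first relation, we obtain
\begin{align}
 P_{\mu e}&\geq(1-s)\left(|A_{\mu e}|^2+|\epsilon|^2\right)-sy^2\nonumber\\
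 &\geq(1-s)\,d_e\left(d_\mu-|A_{\mu\mu}|\right)-s(1-d_e)(1-d_\mu)\nonumber\\
 &\geq p-p\,|A_{\mu\mu}|-q\,|B_{\mu\mu}| ,
\end{align}
where
\begin{equation}
 p=(1-s)\,d_e,\qquad q=\frac{p+s(1-d_e)}{\cos\delta}.
\end{equation}
A last use of the Cauchy--Schwarz inequality yields
\begin{equation}
 P_{\mu e}+\sqrt{p^2+q^2}\,\sqrt{P_{\mu\mu}}\geq p .
 \label{app}
\end{equation}
The only mixing parameter left is $d_e$, which Eq.~(\ref{window}) bounds from
below. Equation~(\ref{app}) holds for neutrinos and for antineutrinos. Because
the square root is concave, it also holds when both probabilities are averaged
with a common weight. For comparison, the lower bound of Ref.~\cite{bgg} is
$P_{\mu e}\geq|\epsilon|^2$, which applies in vacuum and vanishes with the
LSND amplitude.

Two limits are useful:
\begin{itemize}
\item For $\delta\to0$, Eq.~(\ref{app}) becomes
 $P_{\mu e}\geq d_e(1-\sqrt{2P_{\mu\mu}})$. The mixing in
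 Eq.~(\ref{example}) saturates it at the oscillation maximum.
\item For $d_\mu=1$, the ``restricted'' case of Ref.~\cite{ggmp}, one has
 $\epsilon=0$. For any admixture and any density profile, Eq.~(\ref{gram}) then
 reduces to
 \begin{equation}
  P_{\mu e}=d_e\,(1-P_{\mu\mu}).
  \label{restricted}
 \end{equation}
\end{itemize}

\section{Reactor and Solar Neutrino Analysis}
\label{solar}

At the Daya Bay baselines matter effects are negligible, and the
three-neutrino survival probability can be written as~\cite{npz}
\begin{equation}
 P_{ee}=1-\cos^4\theta_{13}\sin^22\theta_{12}\sin^2\Delta_{21}
 -\sin^22\theta_{13}\sin^2\Delta_{ee}.
\end{equation}
This has the form of Eq.~(\ref{pee}), with $\Delta_{ee}$ in place of
$\Delta_{43}$. The factor $C$ cancels between the near and far halls. The solar
term is of order $10^{-3}$, and its uncertainty is negligible. The published
fit~\cite{dyb} is therefore also a fit of the $2+2$ spectra, and it gives
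\begin{equation}
 a_{\rm atm}=a_0\pm\sigma_a=0.0851\pm0.0024 .
 \label{aatm}
\end{equation}

JUNO finds $\sin^2\theta_{12}=0.3036\pm0.0064$ from 8294 candidate events,
using reference spectra measured in near detectors~\cite{juno}. The slow parts
of the three-neutrino probability and of Eq.~(\ref{pee}) have the same form,
and identifying them gives $a_\odot\simeq0.81\pm0.01$. The small fast
oscillations and the percent-level matter effects differ between the two
schemes, so this value is approximate. Our main result needs only
\begin{equation}
 a_\odot\geq a_0 .
 \label{weak}
\end{equation}
Suppose this failed while $a_{\rm atm}$ stayed within $18\sigma_a$ of $a_0$.
Then $P_{ee}/C$ would exceed 0.78 at all energies, whereas the JUNO spectrum is
suppressed to below 0.2 at its minimum. We take Eq.~(\ref{weak}) as
established.

At the central values, Eqs.~(\ref{window}) and~(\ref{main}) give
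\begin{equation}
 0.233\leq d_e\lesssim0.33,\qquad C\leq0.642 .
 \label{derange}
\end{equation}
With $a_{\rm atm}$ lowered by $5\sigma_a$ one still has $d_e>0.219$. No
absolute flux has been used so far. We draw three conclusions:
\begin{itemize}
\item The approximation $d_e=0$ of the earlier fits gives $a_{\rm atm}=0$. It
 is incompatible with Eq.~(\ref{aatm}) for every admixture.
\item The short-baseline amplitude $4d_e(1-d_e)$ must be at least 0.71 at the
 central value, and above 0.68 at $5\sigma$.
\item Equation~(\ref{sunbound}) gives $P^{\rm Sun}_{ee}\lesssim0.37$ for $pp$
 neutrinos and $P^{\rm Sun}_{ee}\lesssim0.39$ for the 0.862~MeV $^7$Be line.
\end{itemize}

For these two solar sources Borexino obtains $0.57\pm0.09$ and $0.53\pm0.05$,
using the high-metallicity solar model~\cite{borexino}. These values assume
that all converted neutrinos are active. Sterile neutrinos do not scatter on
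electrons, so an admixture would raise the inferred survival probabilities.
The measurements thus exceed the bounds by about two and three standard
deviations even in the most favourable case.

\section{Accelerator Neutrino Analysis}
\label{atmos}

For T2K, $L=295$~km and $v\simeq1.0\times10^{-13}$~eV, so $vL/2\simeq0.075$.
For $E\geq0.5$~GeV we have $\Delta_{21}\lesssim0.055$, and we may take
$s=0.13$. At $d_e=0.233$ this gives $p=0.203$ and $q=0.305$. Since
$0<\partial q/\partial d_e<\partial p/\partial d_e$, the bound in
Eq.~(\ref{app}) becomes stronger as $d_e$ grows whenever $P_{\mu\mu}<1/2$.
Every $2+2$ scheme that satisfies Eq.~(\ref{derange}) therefore obeys
\begin{equation}
 P_{\mu e}+0.37\sqrt{P_{\mu\mu}}\geq0.20 ,
 \label{t2kbound}
\end{equation}
the case $P_{\mu\mu}\geq1/2$ being trivial. If $\nu_\mu$ had already partly
disappeared at the near detector, both inferred probabilities would be larger
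than the true ones. They would still have to satisfy Eq.~(\ref{t2kbound}).

In Ref.~\cite{t2k}, T2K observes 75 single-ring electron-like events without a
decay electron in neutrino mode. The three-neutrino prediction for normal
ordering and $\delta_{CP}=-\pi/2$ is 59.4 signal and 13.8 background events, so
its probabilities describe this sample well. At the peak, $E\simeq0.6$~GeV, the
leading term of $P_{\mu e}$ is 0.045, the CP-odd term is 0.012, and matter adds
about 10\%. Thus $P_{\mu e}\simeq0.063$. The measured
$\sin^2\theta_{23}=0.53^{+0.03}_{-0.04}$ corresponds to $P_{\mu\mu}<0.01$ at
the minimum. We find that:
\begin{itemize}
\item The left side of Eq.~(\ref{t2kbound}) is at most about 0.10, half the
 required value. It rises only to 0.12 if all 75 events are counted as signal.
\item With $P_{\mu e}\simeq0.063$, a $2+2$ scheme cannot bring $P_{\mu\mu}$
 below about 0.14.
\item In the restricted case, Eq.~(\ref{restricted}) implies roughly
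 $59\times0.233/0.063\simeq220$ signal events or more.
\end{itemize}
This comparison uses no reactor flux prediction and no short-baseline limit.
Assigning it a confidence level would require the T2K likelihood, so we leave
it out of the significance quoted below.

\section{Combined Analysis: Conclusions}
\label{combined}

The oscillation amplitudes require $C\leq0.642$. We now compare this with the
absolute reactor rate. The Daya Bay near halls measure an inverse beta decay
yield~\cite{dybflux,glz}
\begin{equation}
 Y_{\rm exp}\pm\sigma_{\rm exp}=5.840\pm0.072 ,
\end{equation}
in units of $10^{-43}$~cm$^2$ per fission. The fission fractions of $^{235}$U,
$^{238}$U, $^{239}$Pu and $^{241}$Pu are 0.564, 0.076, 0.304 and 0.056.

We obtain the predictions $Y_{\rm th}\pm\sigma_{\rm th}$ in
Table~\ref{table} by weighting the isotopic yields in Table~III of
Ref.~\cite{glz} with these fractions. The four calculations are those of Huber
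and Mueller (HM), Estienne, Fallot {\it et al.} (EF), the Kurchatov Institute
(KI) and the CEA group. We use the correlations given in Appendix~B of
Ref.~\cite{glz}, rounding those above 0.9 up to one, which increases the
errors.

The published yield is corrected for oscillations with amplitude $a_0$ and with
$C=1$. In the spectra considered here, the same data imply a yield
$rY_{\rm exp}$, where
\begin{equation}
 r=\frac1C\,\frac{1-a_0\zeta}{1-a_{\rm atm}\zeta}
\end{equation}
and $\zeta$ is the near-hall average of $\sin^2\Delta_{43}$. We use only
$0\leq\zeta\leq1$. After minimizing over the true flux, the combined $\chi^2$
is
\begin{equation}
 \chi^2=k^2+z(r)^2,\qquad k=\frac{a_0-a_{\rm atm}}{\sigma_a},\qquad
 z(r)=\frac{rY_{\rm exp}-Y_{\rm th}}
 {\sqrt{r^2\sigma_{\rm exp}^2+\sigma_{\rm th}^2}} .
 \label{chi2}
\end{equation}
Each term can be made to vanish separately. The minimum of the sum over all
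mixing matrices that obey Eq.~(\ref{weak}) is therefore the statistic
$\chi^2_{\rm PG}$~\cite{pg}. It has one d.o.f., since the two data sets are
linked through $C$.

The function $z$ increases with $r$, because its derivative is a positive
multiple of $Y_{\rm exp}\sigma_{\rm th}^2+rY_{\rm th}\sigma_{\rm exp}^2$. We
distinguish three ranges of $k$:
\begin{itemize}
\item For $k>18$ we have $\chi^2>324$.
\item For $k<0$, Eqs.~(\ref{main}) and~(\ref{weak}) give $r\geq G(a_0)>1.558$.
 The bound derived next then applies with $k$ set to zero.
\item For $0\leq k\leq18$ we have $m=a_{\rm atm}\in[0.0419,0.0851]$. The
 function $G$ is concave, with $G(0.0419)=1.4007$ and $G(0.0851)=1.5581$. It
 lies above its chord, so $1/C\geq1.558-0.0088\,k$. The second factor in $r$ is
 at least $1-k\sigma_a/(1-a_0)\geq1-0.00263\,k$. Hence
 $r\geq1.558-0.013\,k$.
\end{itemize}
In the last range the monotonicity of $z$ gives
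\begin{equation}
 z(r)\geq\frac{D-0.076\,k}{\Sigma}>0,\qquad
 D=9.098-Y_{\rm th},\qquad
 \Sigma^2=(1.558\,\sigma_{\rm exp})^2+\sigma_{\rm th}^2 .
\end{equation}
The minimum of $k^2+(D-0.076\,k)^2/\Sigma^2$ over all $k$ is
$D^2/(\Sigma^2+0.076^2)$. Collecting the three ranges, we obtain our main
result,
\begin{equation}
 \chi^2_{\rm PG}\geq\min\left\{324,\;
 \frac{(9.098-Y_{\rm th})^2}{\sigma_{\rm th}^2+0.136^2}\right\}.
 \label{result}
\end{equation}
Its values are listed in Table~\ref{table}.

\begin{table}[ht]
\begin{ruledtabular}
\begin{tabular}{lccc}
Flux model & $Y_{\rm th}\pm\sigma_{\rm th}$ & $\chi^2_{\rm PG}$ & Significance\\
\hline
HM  & $6.255\pm0.158$ & $\geq185$ & $\geq13.6\sigma$\\
EF  & $6.012\pm0.206$ & $\geq156$ & $\geq12.4\sigma$\\
KI  & $6.019\pm0.164$ & $\geq208$ & $\geq14.4\sigma$\\
CEA & $6.016\pm0.128$ & $\geq272$ & $\geq16.4\sigma$\\
\hline
Solar and atmospheric fit~\cite{maltoni} & & $30.7$ & $5.5\sigma$\\
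\end{tabular}
\end{ruledtabular}
\caption{Predicted yields at Daya Bay, in $10^{-43}$~cm$^2$ per fission, and
the lower bounds from Eq.~(\ref{result}). The bounds hold for all mixing angles
and phases. The last row is the previous result.}
\label{table}
\end{table}

These significances treat the published errors as Gaussian far into their
tails. In physical terms, a $2+2$ spectrum needs a reactor yield at least 45\%
above each of the four calculations, whose errors are 2--3.5\%. If the errors
of the four isotopes are taken to be fully correlated, the weakest case is EF,
with $\sigma_{\rm th}=0.340$ and $\chi^2_{\rm PG}\geq71$. The flux uncertainty
would have to be about 8\% or more to bring our bound down to the previous
value of 30.7.

The table applies to gaps of about 1~eV$^2$ and above. For gaps between 0.2 and
1~eV$^2$ the interference between the doublets still averages out of the
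energy-integrated rates, but it would leave ripples in the near-hall spectra.
One should then extract $a_{\rm atm}$ from rates alone. To estimate the effect
we double $\sigma_a$ and repeat the argument for $0\leq k\leq12$. The
coefficient 0.076 becomes 0.161, and $\chi^2_{\rm PG}\geq117$ for all four
models.

Our conclusions are the following:
\begin{itemize}
\item No active--sterile admixture is allowed in the $2+2$ spectra. The bound
 $\chi^2_{\rm PG}\geq156$ holds at each value of $\eta_s$, including the two
 solutions of Ref.~\cite{ggmp}.
\item The bound covers all six angles and all CP phases. The relaxation of the
 sum rule found in Ref.~\cite{psw} therefore cannot rescue these spectra.
\item The same bound holds for any number of sterile neutrinos arranged in well
 separated singlets and solar or atmospheric doublets. It does not apply to
 $3+N$ spectra, in which the two splittings share a mass eigenstate.
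\item An error in the reactor flux would not remove the conflict in the
 four-neutrino case. Equations~(\ref{sunbound}) and~(\ref{t2kbound}) do not
 involve that flux, and the Borexino and T2K results lie on the wrong side of
 them.
\end{itemize}

\end{document}
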